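\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
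\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{Class Numbers of Quartic Orders via Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper gives a short proof of Pavey's asymptotic formula for class numbers of orders in totally complex quartic fields. The formula is again drawn from a Prime Geodesic Theorem for compact quotients of $\SL_4(\R)$, but here that theorem comes from mixing and the inverse function theorem. We begin with the history of the problem.

For real quadratic orders arranged by discriminant, the mean value of class number times regulator was predicted by Gauss and established by Siegel (\cite{Siegel}). Sarnak (\cite{Sarnak}) isolated the class number by arranging the orders by regulator and reading regulators as lengths of closed geodesics. Deitmar (\cite{Deitmar}) carried this idea over to complex cubic fields, under local conditions at finitely many primes, and Deitmar and Hoffmann (\cite{DH}) removed those conditions. The only other fields of unit rank one are the totally complex quartic fields. They are the subject of Pavey's thesis \cite{Pavey}, whose argument also appears in the papers \cite{DP1,DP2} of Deitmar and Pavey. That argument uses higher Euler characteristics, generalised Selberg and Ruelle zeta functions, Lie algebra cohomology, the unitary dual of $\SL_4(\R)$ and a Tauberian theorem. We know of no other proof in the literature. None of these tools is used below.

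Let $G=\SL_4(\R)$, write $k_\theta$ for the rotation of $\R^2$ through $\theta$, and let $T$ be the group of all matrices
$$
\tau(r,\theta,\phi)=\begin{pmatrix}e^{r/2}k_\theta&\\&e^{-r/2}k_\phi\end{pmatrix},
$$
with Haar measure $d\tau=dr\,d\theta\,d\phi/4\pi^2$. Put
$$
B=\{(\theta,\phi):0<\theta<\pi,\ 0<|\phi|<\pi\},\qquad T^+=\{\tau(r,b):r>0,\ b\in B\}.
$$
For a discrete cocompact subgroup $\Ga\subset G$, let $\CE(\Ga)$ be the set of conjugacy classes $[\ga]$ of $\Ga$ whose $G$-conjugacy class meets $T^+$. It then does so in a single point $\tau_\ga=\tau(r_\ga,b_\ga)$. Let $G_\ga\cong T$ and $\Ga_\ga$ be the centralisers of $\ga$, and set $v_\ga=\vol(\Ga_\ga\bs G_\ga)$. For $\Theta\subset B$ define
$$
\psi_\Theta(x)=\sum_{\substack{[\ga]\in\CE(\Ga)\\ r_\ga\le x,\ b_\ga\in\Theta}}v_\ga .
$$

\begin{theorem}\textnormal{(Prime Geodesic Theorem)}\label{thm:PGT}
If $\Theta\subset B$ is open and its boundary has measure zero, then
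$$
\lim_{x\to\infty}e^{-4x}\psi_\Theta(x)=c_\Theta:=\frac1{\pi^2}\int_\Theta\sin^2\theta\,\sin^2\phi\ d\theta\,d\phi .
$$
In particular $\psi_B(x)\sim e^{4x}/2$.
\end{theorem}

We turn to class numbers. Fix a finite set $S$ of primes with $|S|$ even and positive. Consider the totally complex quartic fields $F$ which have no real quadratic subfield and have only one place above each $p\in S$. Let $O^c(S)$ be the set of isomorphism classes of those orders $\CO$ in such fields which are maximal at every $p\in S$. Put $\la_S(\CO)=\prod_{p\in S}f_p$, where $f_p$ is the inertia degree of $p$ in $F$. For a unit $\ep$ let $r(\ep)=2\,\bigl|\log|\alpha(\ep)|\bigr|$, where $\alpha:F\to\C$ is any embedding. The regulator $R(\CO)$ is the least positive value of $r$ on $\CO^\times$, and the units attaining it are called fundamental.

The \emph{multiplier ring} of a full lattice $I\subset F$ is $\{y\in F:yI\subset I\}$, and its \emph{class} $[I]$ is its orbit under $F^\times$. The class number $h(\CO)$ is the number of classes of proper $\CO$-ideals, that is, of lattices whose multiplier ring equals $\CO$.

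\begin{theorem}\textnormal{(Main Theorem)}\label{thm:main}
As $x\to\infty$,
$$
\pi_S(x):=\sum_{\substack{\CO\in O^c(S)\\R(\CO)\le x}}\la_S(\CO)h(\CO)\ \sim\ \frac{e^{4x}}{8x}.
$$
\end{theorem}

Pavey's weighted variant follows in a few more lines. Let $\nu(\ep)=\prod_\alpha\bigl(1-\alpha(\ep)/|\alpha(\ep)|\bigr)$, the product running over the four embeddings, and let $\nu(\CO)$ be the mean of $\nu(\ep)$ over the fundamental units of $\CO$.

\begin{theorem}\label{thm:main2}
As $x\to\infty$,
$$
\tilde\pi_S(x):=\sum_{\substack{\CO\in O^c(S)\\R(\CO)\le x}}\nu(\CO)\la_S(\CO)h(\CO)\ \sim\ \frac{e^{4x}}{2x}.
$$
\end{theorem}

These are the two theorems of \cite{Pavey}, Section 5.2, with one necessary correction to a definition. An order has three natural class numbers $h^-\le h\le h^+$, which count the classes of invertible, of proper, and of all non-zero fractional ideals. The definition printed in \cite{Pavey}, Section 4.5, is that of $h^+$. The three are not distinguished there, because Lemma 4.5.2 asserts that all ideals are locally principal; this fails for non-maximal orders. The quantity actually counted in \cite{Pavey} is a number of optimal embeddings, and by Proposition~\ref{pro:emb} below that number is governed by $h$. The formula is false for the other two class numbers:

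\begin{proposition}\label{pro:other}
Define $\pi_S^\pm$ like $\pi_S$, with $h^\pm$ in place of $h$. Then
$$
\limsup_{x\to\infty}\frac{\pi_S^-(x)}{\pi_S(x)}<1<\liminf_{x\to\infty}\frac{\pi_S^+(x)}{\pi_S(x)}.
$$
\end{proposition}

The paper is arranged as follows. In Section~\ref{sec:mix} we attach to $\Ga$ a positive measure $\mu$ on $G$, namely the geometric side of Selberg's trace formula (\cite{Selberg}). We show that its translates along a diagonal flow tend to Haar measure. In Section~\ref{sec:PGT} we evaluate $\mu$ on a family of sets which, after translation, converge to a fixed bounded set. This gives Theorem~\ref{thm:PGT}. The delicate classes are those whose angles are close to a multiple of $\pi$, and in \cite{Pavey} they are controlled by means of Euler--Poincar\'e functions. Here they need no separate treatment, since the singular elements only contribute a null set to the boundary of the limit set.

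In Section~\ref{sec:alg} we take $\Ga$ from a division algebra and count embeddings of orders by a direct bijection between lattices. Section~\ref{sec:compare} combines the two counts and proves Theorems~\ref{thm:main} and~\ref{thm:main2}. It ends with the proof of Proposition~\ref{pro:other}, on which nothing else depends.

Counting closed geodesics by mixing is an idea of Margulis (\cite{Margulis}), and Section~\ref{sec:PGT} is a form of his flow box argument. Margulis, Mohammadi and Oh (\cite{MMO}) developed it for holonomies in rank one. Dang and Li (\cite{DL}) give a dynamical count in higher rank for loxodromic classes, which ours are not. A non-uniform distribution of elliptic angles was found by Kelmer (\cite{Kelmer}) for products of hyperbolic planes. The use of a division algebra comes from \cite{Deitmar} and \cite{Pavey}, and the idea of confining the exceptional fields to a null set of angles is Pavey's. The embedding count is in the tradition of Latimer--MacDuffee (\cite{LM}) and Eichler.

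Our argument gives no error term. In particular we do not recover the error term stated in the Prime Geodesic Theorem of \cite{Pavey}. The class number formulas there have none.

\section{Mixing and Orbital Integrals}\label{sec:mix}

In this section and the next, $\Ga$ is any discrete cocompact subgroup of $G$ and $X=\Ga\bs G$. We fix a Haar measure on $G$ and give $X$ and $G/T$ the quotient measures. For a Borel set $E\subset G$ let
$$
\mu(E)=\int_X\#\{\ga\in\Ga:g^{-1}\ga g\in E\}\,dg .
$$
Since $X$ is compact and $\Ga$ is discrete, $\mu$ is finite on compact sets.

\subsection{Conjugates of the torus}

The eigenvalues $e^{r/2\pm i\theta}$, $e^{-r/2\pm i\phi}$ of an element of $T^+$ are distinct. Its centraliser in $\GL_4(\R)$ is therefore $\C^\times\times\C^\times$, and its centraliser in $G$ is $T$. As $\C^\times\times\C^\times$ contains only matrices of positive determinant, the $\GL_4(\R)$-class of this element splits into two $G$-classes, represented by $\tau(r,\theta,\phi)$ and $\tau(r,\theta,-\phi)$. Hence the map
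\begin{equation}\label{eq:conj}
G/T\times T^+\to G,\qquad (uT,\tau)\mapsto u\tau u^{-1}
\end{equation}
is injective, and its image consists of the elements having no eigenvalue on the real line or the unit circle. By Weyl's integration formula (\cite{Knapp}, Proposition 5.27) its Jacobian is $\Delta(\tau)=|\det(1-\Ad\tau\,|\,\mathfrak g/\mathfrak t)|$. The eigenvalues of $\Ad\tau$ on $\mathfrak g/\mathfrak t$ are $e^{\pm2i\theta}$, $e^{\pm2i\phi}$ and the eight numbers $e^{\pm r\pm i\theta\pm i\phi}$. Thus
\begin{equation}\label{eq:Delta}
\Delta(\tau)=16\,e^{4r}\sin^2\theta\,\sin^2\phi\,\bigl(1+O(e^{-r})\bigr),
\end{equation}
uniformly in the angles. We write $\Omega.W$ for the image of $\Omega\times W$ under (\ref{eq:conj}).

\begin{lemma}\label{lem:unfold}
For $\sigma$-compact sets $\Omega\subset G/T$ and $W\subset T^+$ we have
$$
\mu(\Omega.W)=\vol(\Omega)\sum_{\substack{[\ga]\in\CE(\Ga)\\ \tau_\ga\in W}}v_\ga,
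\qquad
\vol(\Omega.W)=\vol(\Omega)\int_W\Delta(\tau)\,d\tau .
$$
In particular $\psi_\Theta(x)$ is finite.
\end{lemma}
\prf
The second formula is the change of variables (\ref{eq:conj}). In the first, a conjugacy class $[\ga]$ of $\Ga$ contributes $\int_{\Ga_\ga\bs G}\mathbf 1_{\Omega.W}(g^{-1}\ga g)\,dg$. This vanishes unless $[\ga]\in\CE(\Ga)$, in which case it equals $v_\ga\int_{G/T}\mathbf 1_{\Omega.W}(u\tau_\ga u^{-1})\,du$. By the injectivity of (\ref{eq:conj}) the last integral is $\vol(\Omega)\mathbf 1_W(\tau_\ga)$.
\qed

\subsection{Translates of the measure $\mu$}

Let $a_t=\tau(t,0,0)$, and for $Y\in\Mat_2(\R)$ let $n(Y)=\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)$ and $\bar n(Y)=\left(\begin{smallmatrix}1&0\\Y&1\end{smallmatrix}\right)$. Then
\begin{equation}\label{eq:comm}
a_t\,n(Y)=n(e^tY)\,a_t,\qquad a_t\,\bar n(Y)=\bar n(e^{-t}Y)\,a_t .
\end{equation}
The matrices $n(Y)$ and $\bar n(Y)$ generate $G$, since every elementary matrix is one of them or a commutator of two of them.

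The next lemma is Moore's mixing theorem (\cite{Moore}) for the flow $a_t$. We include the known proof by normal operators (see \cite{EN,Ciobotaru}).

\begin{lemma}\label{lem:mix}
For every continuous function $K$ on $X\times X$,
$$
\lim_{t\to\infty}\int_XK(g,ga_{-t})\,dg=\frac1{\vol(X)}\int_X\int_XK(g,g')\,dg\,dg' .
$$
\end{lemma}
\prf
By the Stone--Weierstrass theorem we may take $K(g,g')=f_1(g)\overline{f_2(g')}$. It then suffices to show that, in the right regular representation $\rho$ on $L^2(X)$, the operators $\rho(a_t)$ tend weakly to the orthogonal projection onto the constants. By weak compactness we need only identify the weak limit $P$ of a convergent sequence $\rho(a_{t_k})$ with $t_k\to\infty$.

The operator $P$ commutes with every $\rho(a_t)$, hence with $P^*=\lim\rho(a_{-t_k})$. So $P$ is normal, and the images of $P$ and $P^*$ have the same closure. By (\ref{eq:comm}) we have $\rho(n(Y))\rho(a_t)=\rho(a_t)\rho(n(e^{-t}Y))$, and the last factor tends strongly to the identity. Thus $\rho(n(Y))P=P$, and likewise $\rho(\bar n(Y))P^*=P^*$. The image of $P$ is therefore fixed by $G$, so it consists of constants. Since $P^*1=1$, the operator $P$ is the required projection.
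\qed

\begin{lemma}\label{lem:limit}
Let $\mu_t(E)=\mu(Ea_t)$. Then $\int f\,d\mu_t\to\int_Gf(g)\,dg$ as $t\to\infty$, for every $f\in C_c(G)$.
\end{lemma}
\prf
The function $K(g,g')=\sum_{\ga\in\Ga}f(g^{-1}\ga g')$ is continuous on $X\times X$. We have $\int f\,d\mu_t=\int_XK(g,ga_{-t})\,dg$, and $\int_XK(g,g')\,dg'=\int_Gf$ for every $g$. Now apply Lemma~\ref{lem:mix}.
\qed

\section{A Prime Geodesic Theorem for Regular Classes}\label{sec:PGT}

We prove Theorem~\ref{thm:PGT}. We may assume that $\Theta$ is non-empty. Let
$$
W=\{\tau(r,b):0<r\le1,\ b\in\Theta\}
$$
and let $W^\circ$ be its interior. The set $W$ is relatively compact in $T$ and has null boundary. This holds even when $\Theta$ reaches the singular angles.

\begin{proposition}\label{pro:window}
As $t\to\infty$ we have $\ \psi_\Theta(t+1)-\psi_\Theta(t)\sim\int_{Wa_t}\Delta(\tau)\,d\tau$.
\end{proposition}
\prf
Let $H\subset G$ be the group of block diagonal matrices with two blocks of size two. It contains $T$ and commutes with $a_t$. Fix a non-empty, open, relatively compact set $U$ with null boundary in the manifold $Z=\Mat_2(\R)\times\Mat_2(\R)\times H/T$. For $\delta\in\R$ define $\Phi_\delta:Z\times T\to G$ by
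$$
\Phi_\delta(Y,Y',mT,\tau)=n(\delta Y)\,\bar n(Y')\;m\tau m^{-1}\;\bar n(-\delta Y')\,n(-Y),
$$
and put $E_\delta=\Phi_\delta(U\times W)$. For $t>0$ and $\delta=e^{-t}$ let
$$
\Omega_t=\{n(\delta Y)\,\bar n(Y')\,mT:(Y,Y',mT)\in U\}\subset G/T.
$$
Moving $a_t$ to the right by (\ref{eq:comm}) gives $\Omega_t.(Wa_t)=E_\delta\,a_t$. So by Lemma~\ref{lem:unfold},
$$
\mu_t(E_\delta)=\vol(\Omega_t)\bigl(\psi_\Theta(t+1)-\psi_\Theta(t)\bigr),
\qquad
\vol(E_\delta)=\vol(\Omega_t)\int_{Wa_t}\Delta(\tau)\,d\tau .
$$
It is therefore enough to show that $\mu_t(E_\delta)$ and $\vol(E_\delta)$ have the same positive, finite limit.

Consider $\Phi_0=\bar n(Y')\,m\tau m^{-1}\,n(-Y)$. The map $H/T\times T\to H$, $(mT,\tau)\mapsto m\tau m^{-1}$, has Jacobian $16\sin^2\theta\sin^2\phi$, which is non-zero for $\tau\in W^\circ$. By block Gaussian elimination, $(Y',m,Y)\mapsto\bar n(Y')\,m\,n(-Y)$ is a diffeomorphism from $\Mat_2(\R)\times H\times\Mat_2(\R)$ onto an open subset of $G$. Hence $\Phi_0$ is a local diffeomorphism on $U\times W^\circ$, and $V=\Phi_0(U\times W^\circ)$ is open and non-empty. Its closure is the compact set $\Phi_0(\overline U\times\overline W)$. Its boundary lies in $\Phi_0(\partial(U\times W^\circ))$, which is null because $\Phi_0$ is a smooth map between manifolds of equal dimension. The sets $E_\delta$ converge to $V$ in the following sense.
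\begin{enumerate}
\item[(i)] Every neighbourhood of $\overline V$ contains $E_\delta$ for small $\delta$. This holds because $\Phi_\delta\to\Phi_0$ uniformly on $\overline U\times\overline W$.
\item[(ii)] Every compact subset of $V$ lies in $E_\delta$ for small $\delta$. Indeed, the map $(\delta,z)\mapsto(\delta,\Phi_\delta(z))$ has invertible differential at $(0,z)$ for each $z\in U\times W^\circ$. By the inverse function theorem, the image of $\R\times U\times W^\circ$ is a neighbourhood of $\{0\}\times V$.
\end{enumerate}
Let $\eta>0$. As $\partial V$ is null, we can choose $f_\pm\in C_c(G)$ with values in $[0,1]$ and with integrals within $\eta$ of $\vol(V)$, such that $f_-$ is supported in $V$ and $f_+=1$ near $\overline V$. By (i) and (ii), $f_-\le\mathbf 1_{E_\delta}\le f_+$ for small $\delta$. Integrate this against Haar measure and against $\mu_t$, and apply Lemma~\ref{lem:limit}. Since $\eta$ is arbitrary, both $\vol(E_\delta)$ and $\mu_t(E_\delta)$ tend to $\vol(V)$.
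\qed

By (\ref{eq:Delta}) the proposition says that
$$
\psi_\Theta(t+1)-\psi_\Theta(t)=(c_\Theta+o(1))\bigl(e^{4(t+1)}-e^{4t}\bigr).
$$
Summing over the positive numbers among $t=x-1,x-2,\dots$ gives Theorem~\ref{thm:PGT}.

\section{Orders in a Division Algebra of Degree Four}\label{sec:alg}

\subsection{The algebra and its units}

Assign the invariant $1/4$ to half of the primes in $S$, the invariant $-1/4$ to the other half, and $0$ to all other places. These are the local invariants of a central division algebra $D$ of degree four over $\Q$ (\cite{Reiner}, \S32). We identify $D\otimes\R$ with $\Mat_4(\R)$ and write $\det$ for the reduced norm. A subscript $p$ denotes completion, and all lattices are of full rank. We use the following classical facts, in which $\La$ is any maximal order of $D$.

\begin{proposition}\label{pro:facts}
(a) A quartic field $F$ embeds in $D$ if and only if $F_p$ is a field for all $p\in S$. Any two embeddings are conjugate under $D^\times$. The image is its own centraliser, and on it the reduced characteristic polynomial is the characteristic polynomial of $F/\Q$.

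(b) For $p\notin S$ we have $\La_p=\End(L_p)$, with $L_p$ a free $\Z_p$-module of rank four. For $p\in S$ the ring $\La_p$ consists of all integral elements of $D_p$, and every left $\La_p$-lattice in $D_p$ equals $\{d:v_p(\det d)\ge k\}$ for a unique $k\in\Z$.

(c) Every left $\La$-lattice in $D$ has the form $\La d$ with $d\in D^\times$.

(d) The group $\Ga=\{\ga\in\La:\det\ga=1\}$ is discrete and cocompact in $G$.
\end{proposition}
\prf
For (a) see \cite{Reiner}, Theorems 7.21 and 32.15, and \cite{Pierce}, Chapters 13 and 16. For (b) see \cite{Reiner}, \S\S12--14 and 17. Part (c) is Eichler's theorem (\cite{Reiner}, Theorem 34.9), which applies because $D$ splits over $\R$ and every ideal of $\Z$ is principal. Part (d) is the compactness criterion for anisotropic groups (\cite{PR}, Theorem 4.12).
\qed

We choose $\La$ so that it contains a unit of reduced norm $-1$, as follows. The field $\F_{p^4}$ has $(p^4-1)/(p-1)>p^2$ elements of norm $-1$, so one of them generates it. By the Chinese remainder theorem there is thus a monic integral quartic polynomial with constant term $-1$ which is irreducible modulo every $p\in S$. By (a) it has a root in $D$, and we let $\La$ be a maximal order containing this root. From now on $\Ga$ is the group in (d).

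\subsection{Counting optimal embeddings}

For $\CO\in O^c(S)$ with field of fractions $F$, let $\Emb(\CO)$ be the set of embeddings $\iota:F\to D$ with $\iota^{-1}(\La)=\CO$. The group $\Ga$ acts on this set by conjugation.

\begin{proposition}\label{pro:emb}
There is a $2\la_S(\CO)$ to one map $[\iota]\mapsto[I]$ from $\Ga\bs\Emb(\CO)$ onto the set of classes of proper $\CO$-ideals. In particular
$$
|\Ga\bs\Emb(\CO)|=2\la_S(\CO)h(\CO).
$$
For $p\notin S$, the $\CO_p$-module $I_p$ is isomorphic to $L_p$, on which $\CO_p$ acts through $\iota$.
\end{proposition}
\prf
Regard $F$ as a subfield of $D$. Its embeddings are the maps $\iota(y)=dyd^{-1}$ with $d\in D^\times/F^\times$. If $J=\La d$, then $\iota^{-1}(\La)=\{y\in F:Jy\subset J\}$. By (c) and the choice of $\La$, the map $d\mapsto(\La d,\sgn\det d)$ identifies $\Ga\bs D^\times$ with the set of pairs consisting of a left $\La$-lattice $J$ and a sign. Right multiplication by $F^\times$ does not alter the sign, as $F$ is totally complex. We now describe $J$ prime by prime. Let $\CO_F$ be the maximal order of $F$.

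Let $p\notin S$. The space $L_p\otimes\Q_p$ is a faithful $F_p$-module of dimension four, so we may identify it with $F_p$. For almost all $p$ the lattice $L_p$ is a module over $\CO_{F,p}$, which is a product of discrete valuation rings, and we then arrange that $L_p=\CO_{F,p}$. A left $\La_p$-lattice consists of the matrices whose rows lie in a given lattice. Dually,
$$
J_p=\{z\in D_p:zI_p\subset L_p\}
$$
for a unique lattice $I_p\subset F_p$, and every lattice $I_p$ occurs.

Let $p\in S$ and let $\mathfrak p$ be the maximal ideal of $\CO_{F,p}$. By (b), $J_p$ is given by an integer $k$. Write $k=f_pl+j_p$ with $0\le j_p<f_p$, and set $I_p=\mathfrak p^{-l}$. Note that $v_p(\det y)=f_p\,v_{\mathfrak p}(y)$ for $y\in F^\times$.

In both cases, replacing $J$ by $Jy$ replaces $I_p$ by $y^{-1}I_p$ and leaves the $j_p$ unchanged. Moreover $J_py\subset J_p$ if and only if $yI_p\subset I_p$. A lattice in a rational vector space is the same thing as a family of local lattices which agrees with a fixed lattice at almost all primes. Hence the $J$ with $\{y\in F:Jy\subset J\}=\CO$ correspond bijectively to the pairs $(I,(j_p)_{p\in S})$ with $I$ a proper $\CO$-ideal. Dividing by $F^\times$, we find that an element of $\Ga\bs\Emb(\CO)$ amounts to a class $[I]$, a family $(j_p)$ and a sign. The last assertion holds because $I_p=d^{-1}L_p$ for $p\notin S$.
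\qed

\section{From Geodesics to Class Numbers}\label{sec:compare}

\subsection{Units and conjugacy classes}

Let $[\ga]\in\CE(\Ga)$. Since $D$ is a division algebra and $\ga$ has four distinct non-real eigenvalues, $F_\ga=\Q[\ga]$ is a totally complex quartic field. By Proposition~\ref{pro:facts} it has one place above each $p\in S$, and the order $\CO_\ga=F_\ga\cap\La$ is maximal at these primes. Norms from $F_\ga^\times$ are positive, so $\Ga_\ga=\CO_\ga^\times$. We write $w(\CO)$ for the number of roots of unity in an order $\CO$.

\begin{lemma}\label{lem:units}
Let $\CO\in O^c(S)$. Let $[\iota]$ run through $\Ga\bs\Emb(\CO)$ and let $\ep$ run through the units of $\CO$ of infinite order. Then $[\ga]=[\iota(\ep)]$ runs exactly $|\Aut\CO|$ times through the classes in $\CE(\Ga)$ with $\CO_\ga\cong\CO$. Moreover $r_\ga=r(\ep)$ and $v_\ga=R(\CO)/w(\CO)$.
\end{lemma}
\prf
A proper subfield of $F$ is rational or imaginary quadratic, so it has only finitely many units. Hence $\ep$ generates $F$. The eigenvalues of $\iota(\ep)$ are thus non-real, and their absolute values are $e^{\pm r(\ep)/2}\ne1$. So $[\iota(\ep)]$ lies in $\CE(\Ga)$, with order $\iota(\CO)$ and with $r_\ga=r(\ep)$.

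Conversely, fix $\ga$ with $\CO_\ga\cong\CO$. Each pair $([\iota],\ep)$ above $[\ga]$ has a representative with $\iota(\ep)=\ga$, and this representative is unique because $\ep$ generates $F$. These representatives correspond to the isomorphisms $\iota:\CO\to\CO_\ga$, of which there are $|\Aut\CO|$.

Finally, conjugate $\Ga_\ga\cong\CO^\times$ into $T$. It meets the compact subgroup $\{r=0\}$, which has volume one, in $w(\CO)$ points, and its $r$-coordinates form the group $R(\CO)\Z$. This gives $v_\ga$.
\qed

Let $B^0\subset B$ be the set where one of $2\theta$, $\theta+\phi$, $\theta-\phi$ lies in $\frac{\pi}{60}\Z$. It is a finite union of line segments. Theorem~\ref{thm:PGT}, applied to $B$ and to $B\smallsetminus B^0$, gives
\begin{equation}\label{eq:null}
\psi_{B^0}(x)=o(e^{4x}).
\end{equation}

\begin{lemma}\label{lem:generic}
If $[\ga]\in\CE(\Ga)$ and $b_\ga\notin B^0$, then $\CO_\ga\in O^c(S)$ and $|\Aut\CO_\ga|=1$.
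\end{lemma}
\prf
A quadratic subfield gives rise to an automorphism, so it suffices to show that $F_\ga$ has no automorphism $\sigma\ne1$. Such a $\sigma$ acts by $\pm1$ on the infinite cyclic group of units modulo torsion. Hence $\sigma(\ga)=\zeta\ga^{\pm1}$ for a root of unity $\zeta\in F_\ga$. The order of $\zeta$ is one of $1,2,3,4,5,6,8,10,12$, so $\zeta^{120}=1$. Embed $F_\ga$ in $\C$ by $\ga\mapsto e^{r/2+i\theta}$. Then $\sigma(\ga)$ goes to another eigenvalue of $\ga$. Comparing absolute values, this eigenvalue is $e^{r/2-i\theta}$ if the exponent is $+1$, and $e^{-r/2\pm i\phi}$ if the exponent is $-1$. So $\zeta$ goes to $e^{-2i\theta}$ or to $e^{i(\theta\pm\phi)}$, and $b_\ga\in B^0$.
\qed

\subsection{The asymptotic formulas}

\noindent{\bf Proof of Theorem~\ref{thm:main}: }
Put
$$
\Psi(x)=\sum_{\CO\in O^c(S)}\la_S(\CO)h(\CO)R(\CO)\left\lfloor\frac{x}{R(\CO)}\right\rfloor .
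$$
An order $\CO$ has $2w(\CO)\lfloor x/R(\CO)\rfloor$ units with $0<r(\ep)\le x$. So Proposition~\ref{pro:emb} and Lemma~\ref{lem:units} give
$$
4\Psi(x)=\sum_{\substack{[\ga]\in\CE(\Ga),\ r_\ga\le x\\ \CO_\ga\in O^c(S)}}|\Aut\CO_\ga|\,v_\ga .
$$
As $|\Aut\CO_\ga|\le4$, Lemma~\ref{lem:generic} shows that $|4\Psi(x)-\psi_B(x)|\le3\psi_{B^0}(x)$. By Theorem~\ref{thm:PGT} and (\ref{eq:null}) we obtain $\Psi(x)\sim e^{4x}/8$.

We finish with Chebyshev's argument. For $0<R\le x$ we have $\max(R,x/2)\le R\lfloor x/R\rfloor\le x$. Splitting the orders at regulator $y=x-\log x$, we get
$$
\frac{\Psi(x)}x\le\pi_S(x)\le\frac{\Psi(x)}y+\pi_S(y)\le\frac{\Psi(x)+2\Psi(y)}{y}.
$$
Since $y\sim x$ and $\Psi(y)=O(e^{4x}/x^4)$, the theorem follows.
\qed

\noindent{\bf Proof of Theorem~\ref{thm:main2}: }
For $\ga=\iota(\ep)$ we have $\nu(\ep)=\nu(b_\ga)$, where $\nu(\theta,\phi)=4(1-\cos\theta)(1-\cos\phi)\in[0,16]$. The subsets $\{\nu>s\}$ of $B$ are open with null boundary. By Theorem~\ref{thm:PGT} and dominated convergence,
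$$
\sum_{r_\ga\le x}v_\ga\,\nu(b_\ga)=\int_0^{16}\psi_{\{\nu>s\}}(x)\,ds\sim\frac{e^{4x}}{\pi^2}\int_B\nu(\theta,\phi)\sin^2\theta\,\sin^2\phi\ d\theta\,d\phi=2e^{4x}.
$$
As in the previous proof, the left hand side differs by $o(e^{4x})$ from
$$
\sum_{\CO\in O^c(S)}2\la_S(\CO)h(\CO)\frac{R(\CO)}{w(\CO)}\sum_{0<r(\ep)\le x}\nu(\ep).
$$
Non-fundamental units occur here only when $R(\CO)\le x/2$, so they contribute at most $64x\,\pi_S(x/2)=O(e^{2x})$. Each order has $2w(\CO)$ fundamental units, and hence
$$
\sum_{R(\CO)\le x}\nu(\CO)\la_S(\CO)h(\CO)R(\CO)\sim e^{4x}/2 .
$$
Replacing the factor $R(\CO)$ by $x$ changes this sum by at most $16x\,\pi_S(x-\log x)+16\,\pi_S(x)\log x$, which is $o(e^{4x})$.
\qed

\subsection{The other two class numbers}

It remains to prove Proposition~\ref{pro:other}. The point is that a positive proportion of the classes satisfy a congruence condition which separates the three class numbers. Fix a prime $q\notin S$.

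\begin{lemma}\label{lem:coset}
There is a coset of a normal subgroup $\Ga'\subset\Ga$ of finite index all of whose elements $\ga$ have the following two properties:

(1) $\ga\in1+q\La_q$;

(2) $L_q$ is not a cyclic module over the ring $A_\ga=\Q_q[\ga]\cap\La_q$.
\end{lemma}
\prf
Identify $L_q$ with $\{v\in\Z_q^4:v_1+\dots+v_4\in q\Z_q\}$. The diagonal matrices preserving it form the ring $\Z_q+q\Z_q^4$, which acts by scalars on the three-dimensional quotient $L_q/q\Z_q^4$ of $L_q/qL_q$. So, with $c=1+q^2$, the element $\ga_0=\diag(c^{-3},c^{-1},c,c^3)$ of $\SL(L_q)$ satisfies (1) and (2).

Choose polynomials $P_1,\dots,P_4$ over $\Q_q$ whose values at $\ga_0$ form a basis of $A_{\ga_0}$. These values are linearly independent modulo $q\La_q$. For $\ga$ close to $\ga_0$ we have $P_i(\ga)\equiv P_i(\ga_0)$ modulo $q\La_q$. Since $A_\ga$ has rank at most four, the $P_i(\ga)$ then form a basis of $A_\ga$, and $A_\ga$ acts by scalars on the same quotient. Thus (1) and (2) hold on a neighbourhood of $\ga_0$. By strong approximation (\cite{PR}, Theorem 7.12), $\Ga$ is dense in $\SL(L_q)$. So this neighbourhood contains a coset in $\Ga$ of $\Ga'=\Ga\cap(1+q^k\La)$ for some $k$.
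\qed

\noindent{\bf Proof of Proposition~\ref{pro:other}: }
Let $\Sigma$ be the union of the $\Ga$-conjugates of this coset; its elements satisfy (1) and (2). Put $\kappa=|\Sigma/\Ga'|/[\Ga:\Ga']>0$. Theorem~\ref{thm:PGT} holds for the classes in $\Sigma$, with $\kappa c_\Theta$ in place of $c_\Theta$. To see this, count only $\ga\in\Sigma$ in the definition of $\mu$. In Lemma~\ref{lem:limit}, write the integral over $X$ as $[\Ga:\Ga']^{-1}$ times the integral over $\Ga'\bs G$, and apply Lemma~\ref{lem:mix} for $\Ga'$ to the kernel $\sum_{\ga\in\Sigma}f(g^{-1}\ga g')$. The limit becomes $\kappa\int_Gf$, and the rest of the proof is unchanged.

The classes in $\Sigma$ with $r_\ga\le x$ and $b_\ga\notin B^0$ therefore have total weight $\sum v_\ga\gg e^{4x}$. By Lemmas~\ref{lem:generic} and~\ref{lem:units}, each of them has the form $[\iota(\ep)]$. By Proposition~\ref{pro:emb} it then gives a pair $(\CO,[I])$, with $\CO\in O^c(S)$, $R(\CO)\le x$ and $I$ a proper $\CO$-ideal. One pair accounts for a weight of at most $4x\la_S(\CO)$. So the pairs which arise, counted with multiplicity $\la_S(\CO)$, number $\gg e^{4x}/x$.

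By (2), none of these ideals $I$ is locally principal, so none is invertible. Hence $\pi_S(x)-\pi_S^-(x)\gg e^{4x}/x$.

By (1), the unit $\ep$ lies in the strictly smaller order $\CO'=\Z+q\CO$. This order belongs to $O^c(S)$ and has $\la_S(\CO')=\la_S(\CO)$ and $R(\CO')\le x$. The class $[I]$ is counted by $h^+(\CO')$ but not by $h(\CO')$, and it determines $\CO$ as its multiplier ring. Hence $\pi_S^+(x)-\pi_S(x)\gg e^{4x}/x$. Both inequalities of the proposition now follow from Theorem~\ref{thm:main}.
\qed

\end{document}
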